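\documentclass[11pt, a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[british]{babel}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\mf}[1]{\mathbf{#1}}

\title{An elementary proof for powers of Hamilton cycles\\ in Ramsey--Tur\'{a}n Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Chen, Han, Tang and Yang: for $r\geq 2$ and $\mu>0$, minimum degree $\left(1-\frac1r+\mu\right)n$ and independence number $o(n)$ force the $r$-th power of a Hamilton cycle in an $n$-vertex graph. The proof needs no regularity lemma, no tiling theorem and no Ramsey--Tur\'{a}n density. Its only external tools are the Cauchy--Schwarz inequality and the Chernoff bound.
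\end{abstract}

\section{Introduction}\label{sec:intro}
Minimum degree conditions for spanning cycles go back to Dirac \cite{Dirac}, who showed that $\delta(G)\geq \frac n2$ makes a graph $G$ on $n\ge 3$ vertices Hamiltonian. The \emph{$r$-th power} of a cycle has an edge between any two vertices at distance at most $r$ along the cycle. Confirming the P\'{o}sa--Seymour Conjecture for large $n$, Koml\'{o}s, S\'{a}rk\"{o}zy and Szemer\'{e}di \cite{KSS} proved that $\delta(G)\geq\frac{r}{r+1}n$ forces the $r$-th power of a Hamilton cycle. For $r=2$, proofs avoiding the regularity lemma were later given in \cite{CDK,LSS}.

The standard extremal graphs for this problem have independent sets of linear size. Ramsey--Tur\'{a}n theory (see \cite{EHSS,SS}) asks how far density conditions can be lowered once such sets are excluded. For clique-factors this was answered by Balogh, Molla and Sharifzadeh \cite{BMS} in the case of triangles, and by Knierim and Su \cite{KS} in general. Staden and Treglown \cite{ST} conjectured that when $\alpha(G)=o(n)$, minimum degree $\left(\frac12+\mu\right)n$ already gives the square of a Hamilton cycle.

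\subsection{Main result}
Chen, Han, Tang and Yang proved this conjecture as the case $r=2$ of the following theorem. They also showed that its degree condition is asymptotically best possible for $r=2,3$.

\begin{theorem}[\cite{CHTY}, Theorem 1.2]\label{main}
For every integer $r\geq 2$ and every $\mu>0$ there are $\alpha>0$ and $n_0$ such that every graph $G$ on $n\geq n_0$ vertices with $\delta(G)\geq\left(1-\frac1r+\mu\right)n$ and $\alpha(G)\leq\alpha n$ contains the $r$-th power of a Hamilton cycle.
\end{theorem}

The proof in \cite{CHTY} has three substantial inputs. It finds absorbers by the Ramsey--Tur\'{a}n theorems of Erd\H{o}s, Hajnal, S\'{o}s and Szemer\'{e}di \cite{EHSS}, covers almost all vertices by a tiling result of Chen, Han, Wang and Yang \cite{CHWY}, and makes connections by the regularity lemma. We prove Theorem~\ref{main} without any of these. The constants are explicit, and show that one may take $\alpha=\exp(-C_r\mu^{-2})$, where $C_r$ depends only on $r$.

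\subsection{Proof strategy}
We use the absorption method of R\"{o}dl, Ruci\'{n}ski and Szemer\'{e}di \cite{RRS}, in the form used in \cite{CHTY} and earlier by K\"{u}hn and Osthus \cite{KO}. Each vertex of a small random set $A$ receives its own absorber. The rest of the graph is split into few $r$-paths, everything is joined through $A$, and the unused vertices of $A$ are absorbed. The simplifications are in the covering and the connecting.

To cover, we take a largest possible packing of long $r$-paths. If many vertices are left over, then either they contain another long $r$-path, or many of them have the same large neighbourhood on one of our $r$-paths $P$. (This pigeonhole step is familiar from the Erd\H{o}s--Stone theorem \cite{EStone}.) As $\alpha(G)$ is small, these vertices contain an ordinary path $Q$. We then exchange some vertices of $P$ for vertices of $Q$ and gain one vertex (Lemma~\ref{exchange}). This exchange, which we have not seen elsewhere, replaces the tiling result. The covering and absorber lemmas of \cite{CHTY} allow a smaller minimum degree than ours, but Theorem~\ref{main} does not need this.

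To connect, we keep an idea from \cite{CHTY}: build a walk that occasionally repeats a vertex, and turn each repetition into an edge using the bound on $\alpha(G)$. Our walk is a condensed form of the \emph{good walk} of \cite[Section 3.4]{CHTY}, with one formula in place of the procedures that reorder and change cliques. We build it from formal common neighbours, so no reduced graph is needed. We embed it by the standard Cauchy--Schwarz argument for counting blow-ups (cf.\ \cite{ESim}), and the same embedding supplies the absorbers. Counting walks was used for connections by Dudek, Reiher, Ruci\'{n}ski and Schacht \cite{DRRS}, who assume the same minimum degree and add random edges instead of bounding $\alpha(G)$.

\subsection{Basic notation}
Throughout, $r\geq2$ is a fixed integer, on which all constants may depend, and $G$ is a graph on $n$ vertices. We always assume that $n$ is sufficiently large in terms of the constants. For $X\subseteq V(G)$, the set of common neighbours of $X$ is $N(X)$, with $N(\emptyset)=V(G)$. The \emph{distance} between two terms of a sequence is the difference of their positions, and a \emph{segment} is a run of consecutive terms. Concatenation of sequences is written as juxtaposition. An \emph{$r$-path} is a sequence of distinct vertices in which any two at distance at most $r$ are adjacent. In particular, a single vertex is an $r$-path. We identify an $r$-path with its vertex set when convenient.

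Section~\ref{sec:main} derives Theorem~\ref{main} from four lemmas and proves two of them. The other two, on absorbers and connections, are proved in Section~\ref{sec:connect}.

\section{Proof of Theorem \ref{main}}\label{sec:main}

\subsection{Main tools}
Three of the four lemmas use the minimum degree only through the following notion.

\begin{defn}[Rich set]
A set $A\subseteq V(G)$ is \emph{$\beta$-rich} if $|N(X)\cap A|\geq\beta n$ for every $X\subseteq V(G)$ with $|X|\leq r$.
\end{defn}

If $\delta(G)\geq\left(1-\frac1r+\mu\right)n$, then every such $X$ has $|N(X)|\geq n-r\left(\frac1r-\mu\right)n\geq 2\mu n$, so $V(G)$ is $2\mu$-rich. Deleting at most $\beta n$ vertices from a $2\beta$-rich set leaves a $\beta$-rich set.

An \emph{absorber} for a vertex $v$ is an $r$-path on $2r$ neighbours of $v$.

\begin{lemma}[Absorber Lemma]\label{absorb}
For every $\beta>0$ there is $\alpha>0$ such that if $\alpha(G)\leq\alpha n$ and $A$ is $\beta$-rich, then every vertex of $G$ has an absorber in $G[A]$.
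\end{lemma}

\begin{lemma}[Reservoir Lemma]\label{reservoir}
Let $\mu,\gamma\in(0,1)$. If $V(G)$ is $2\mu$-rich, then there is a $\gamma\mu$-rich set of size at most $2\gamma n$.
\end{lemma}

\begin{lemma}[Path-cover Lemma]\label{cover}
For all $\mu,\delta>0$ there is $\alpha>0$ such that if $\delta(G)\geq\left(1-\frac1r+\mu\right)n$ and $\alpha(G)\leq\alpha n$, then $V(G)$ can be partitioned into at most $\delta n$ $r$-paths.
\end{lemma}

\begin{lemma}[Connecting Lemma]\label{connect}
For every $\beta>0$ there is $\alpha>0$ with the following property. Suppose that $\alpha(G)\leq\alpha n$, that $A$ is $\beta$-rich, and that $P,P'$ are $r$-paths in $G-A$, possibly equal. Then $G[A]$ contains an $r$-path $W$ with $r\leq|W|\leq 7r^3$ such that $PW$ and $WP'$ are $r$-paths.
\end{lemma}

Since $|W|\geq r$, the sequence $PWP'$ is an $r$-path when $P$ and $P'$ are disjoint. When $P=P'$ and $|P|\geq r$, the cyclic sequence $PW$ gives the $r$-th power of a cycle.

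\begin{proof}[Proof of Theorem \ref{main}]
We may assume $\mu<\frac1r$. Put
\[
k=7r^3,\qquad \gamma=\frac{\mu}{8k},\qquad \beta=\frac{\gamma\mu}{2},\qquad \delta=\frac{\beta}{2k},
\]
and let $\alpha$ be sufficiently small. By Lemma~\ref{reservoir} there is a $2\beta$-rich set $A$ with $|A|\leq2\gamma n$.

Using Lemma~\ref{absorb}, choose pairwise disjoint absorbers in $G-A$, one for each vertex of $A$. Using Lemma~\ref{connect}, join them one after another into an $r$-path $P_0$ in $G-A$. At every step, $A$ and the vertices already used number at most $(1+2r+k)|A|\leq\frac\mu2 n$. The remaining vertices therefore form a $\mu$-rich set, to which both lemmas apply.

The graph $G'=G-(A\cup P_0)$ has $\delta(G')\geq\left(1-\frac1r+\frac\mu2\right)|V(G')|$ and $\alpha(G')\leq2\alpha|V(G')|$. Lemma~\ref{cover} partitions it into $r$-paths $P_1,\dots,P_t$ with $t\leq\delta n$. Apply Lemma~\ref{connect} to append $P_1,\dots,P_t$ to $P_0$ in turn, and once more to close the resulting $r$-path, always connecting through unused vertices of $A$. These connections take at most $k(t+1)\leq\beta n$ vertices, so the unused part of $A$ stays $\beta$-rich.

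We now have the $r$-th power of a cycle that covers $V(G)\setminus A$ and has every chosen absorber as a segment. Inserting each unused vertex of $A$ in the middle of its own absorber gives the $r$-th power of a Hamilton cycle.
\end{proof}

\subsection{Proof of the lemmas}

\subsubsection{Reservoir: Proof of Lemma \ref{reservoir}}
We use the Chernoff bound in the following form \cite[Corollary 2.3]{JLR}: a binomial random variable $Z$ with mean $m$ satisfies $\mathbb{P}[|Z-m|\geq m/2]\leq2e^{-m/12}$.

\begin{proof}[Proof of Lemma \ref{reservoir}]
Put each vertex into $A$ independently with probability $\gamma$. For each of the $O(n^r)$ sets $X$ with $|X|\leq r$, the variable $|N(X)\cap A|$ is binomial with mean at least $2\gamma\mu n$. With probability $1-o(1)$, each of these variables lies between $\frac12$ and $\frac32$ times its mean. Then $A$ is $\gamma\mu$-rich, and the case $X=\emptyset$ gives $|A|\leq2\gamma n$.
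\end{proof}

\subsubsection{Path-cover: Proof of Lemma \ref{cover}}
We first show how an ordinary path can be used to lengthen an $r$-path.

\begin{lemma}[Exchange Lemma]\label{exchange}
Let $P$ be an $r$-path and let $Q=u_0u_1\dots u_{|P|}$ be an ordinary path disjoint from $P$. Suppose that every vertex of $T\subseteq P$ is adjacent to every vertex of $Q$, and that $|P|-r|P\setminus T|\geq2r$. Then $G[P\cup Q]$ contains an $r$-path on $|P|+1$ vertices.
\end{lemma}

\begin{proof}
Call the vertices of $P\setminus T$ \emph{bad}, and give each segment $J$ of $P$ the weight $w(J)=|J|-r|J\setminus T|$. Let $I$ be a shortest segment with $w(I)\geq2r$; note that $|I|\geq2r$. Weights are additive, and all shorter segments have weight at most $2r-1$. Hence every nonempty initial or final segment of $I$ has positive weight, and every segment of $I$ has weight at least $2r-2(2r-1)>(r+1)-3r$. It follows that
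\begin{enumerate}[label=(\alph*),nosep]
\item\label{a} none of the first $r$ or the last $r$ vertices of $I$ is bad;
\item\label{b} at most one of the first $2r$ vertices of $I$ is bad;
\item\label{c} at most two of any $r+1$ consecutive vertices of $I$ are bad.
\end{enumerate}

Insert $u_0$ after the $r$-th vertex of $I$, and replace the bad vertices of $I$, from left to right, by $u_1,u_2,\dots$. This turns $P$ into a sequence of $|P|+1$ distinct vertices. We check that any two of them at distance at most $r$ are adjacent.

If both come from $P$, then their distance has not decreased, so they are adjacent. If exactly one comes from $P$, then by \ref{a} it lies in $I$. It was not replaced, so it belongs to $T$ and is adjacent to the other. Finally, $u_0$ and $u_2$ (if used) are at distance more than $r$ by \ref{b}, and so are $u_i$ and $u_{i+2}$ for $i\geq1$ by \ref{c}. Thus if both come from $Q$, then they are consecutive on $Q$.
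\end{proof}

\begin{proof}[Proof of Lemma \ref{cover}]
Put $L=\lceil\max\{2/\delta,2r/\mu\}\rceil$ and $\alpha=\mu^2/(2L^24^L)$. Choose a family of disjoint $r$-paths, each with at least $L$ and fewer than $2L$ vertices, whose union $C$ is as large as possible. Let $U=V(G)\setminus C$. If $|U|\leq n/L$, then these $r$-paths and the single vertices of $U$ form a partition into at most $2n/L\leq\delta n$ $r$-paths. Suppose therefore that $|U|>n/L$.

For a vertex $u$ and a set $S$, write $w_u(S)=|S|-r|S\setminus N(u)|$. The degree condition gives $w_u(C)+w_u(U)=w_u(V(G))\geq2\mu n$. Let
\[
B=\{u\in U: w_u(C)>2\mu|C|\}.
\]
Each $u\in U\setminus B$ has $w_u(U)\geq2\mu|U|$, that is, $|U\setminus N(u)|\leq\frac{1-2\mu}{r}|U|$. So any $r$ or fewer vertices of $U\setminus B$ have at least $2\mu|U|$ common neighbours in $U$. If $|B|\leq\mu|U|$, then at least $\mu|U|\geq L$ of these lie in $U\setminus B$, and we can greedily build an $r$-path on $L$ vertices in $U\setminus B$. This contradicts the choice of $C$. Hence $|B|>\mu|U|>\mu n/L$.

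By averaging, some $r$-path $P$ of the family satisfies $\sum_{u\in B}w_u(P)>2\mu|B||P|$. Since $w_u(P)\leq|P|$, at least $\mu|B|$ vertices $u\in B$ have $w_u(P)\geq\mu|P|\geq2r$. As $P$ has fewer than $4^L$ subsets, some set $U'$ of these vertices with
\[
|U'|\geq\mu|B|/4^L>2L\alpha n
\]
has $N(u)\cap P$ equal to the same set $T$ for all $u\in U'$. The graph $G[U']$ has chromatic number greater than $2L$. It therefore has a subgraph of minimum degree at least $2L$, and so a path $Q$ on $|P|+1\leq2L$ vertices. By Lemma~\ref{exchange}, $G[P\cup Q]$ contains an $r$-path on $|P|+1$ vertices. Use it in place of $P$, cutting it in half if it has $2L$ vertices. The new family covers $|C|+1$ vertices, a contradiction.
\end{proof}

\section{Connecting $r$-paths}\label{sec:connect}
It remains to prove Lemmas~\ref{absorb} and~\ref{connect}. In both cases we write down the required $r$-path in terms of formal common neighbours, and then embed it in $G$.

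\subsection{Main tools}

\begin{defn}[Extension]
An \emph{extension} of $G$ is a graph $H$ obtained from $G$ by adding new vertices one at a time, each joined to at most $r$ of the vertices present when it is added. The new vertices are called \emph{virtual}.
\end{defn}

\begin{defn}[Lazy walk]
In a sequence $h_1\dots h_\ell$ of virtual vertices of $H$, call $\{i,i+1\}$ a \emph{lazy pair} if $h_i=h_{i+1}$. The sequence is a \emph{lazy walk} if
\begin{enumerate}[label=(W\arabic*),nosep,leftmargin=4em]
\item\label{W1} whenever $0<j-i\leq r$, either $h_ih_j\in E(H)$ or $\{i,j\}$ is a lazy pair;
\item\label{W2} any two lazy pairs have at least $r$ positions between them.
\end{enumerate}
\end{defn}

\begin{lemma}\label{walk}
Let $\mf{x}$ and $\mf{y}$ be ordered $r$-cliques of virtual vertices in an extension of $G$. By adding $\frac52r(r+1)$ further virtual vertices, we can obtain an extension containing a lazy walk with $r+r(r+1)(2r+4)$ terms that starts with $\mf{x}$ and ends with $\mf{y}$.
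\end{lemma}

\begin{lemma}\label{embed}
For all $\beta\in(0,1]$ and $k\in\mathbb{N}$ there is $\alpha>0$ with the following property. Suppose that $\alpha(G)\leq\alpha n$ and that $A$ is $\beta$-rich. Let $H$ be an extension of $G$ with at most $k$ virtual vertices, and let $h_1\dots h_\ell$ be a lazy walk in $H$ with $\ell\leq k$. Then $G[A]$ contains an $r$-path $v_1\dots v_\ell$ in which each $v_i$ is adjacent to every vertex of $N_H(h_i)\cap V(G)$.
\end{lemma}

\subsection{Proof of Lemma \ref{absorb} and Lemma \ref{connect}}

\begin{proof}[Proof of Lemma \ref{absorb}]
Given $v\in V(G)$, add virtual vertices $a_1,\dots,a_r$, joining $a_i$ to $v,a_1,\dots,a_{i-1}$. Then
\[
a_1\dots a_{r-1}\,a_r\,a_r\,a_1\dots a_{r-1}
\]
is a lazy walk, because for $i<r$ the two copies of $a_i$ are at distance $r+1$. Lemma~\ref{embed} turns it into an $r$-path on $2r$ vertices of $N(v)\cap A$.
\end{proof}

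\begin{proof}[Proof of Lemma \ref{connect}]
Add virtual vertices $x_1,\dots,x_r$ and then $y_r,\dots,y_1$, in this order, so that $Px_1\dots x_r$ and $y_1\dots y_rP'$ are $r$-paths. Each needs to be joined to at most $r$ earlier vertices. Lemma~\ref{walk} gives a lazy walk from $x_1\dots x_r$ to $y_1\dots y_r$. Its number of terms and the total number of virtual vertices are both at most $7r^3$, as $r\geq2$. Lemma~\ref{embed} now gives the required $r$-path $W$.
\end{proof}

\subsection{Proof of Lemma \ref{walk}}

\begin{proof}
Write $\mf{y}=y_1\dots y_r$. We first find a sequence from $\mf{x}$ to $\mf{y}$ in which any $r$ consecutive terms form an $r$-clique. It is $R_0R_1\dots R_{r+1}$, where $R_0=\mf{x}$, $R_{r+1}=\mf{y}$ and
\[
R_i=y_1\dots y_{i-1}\,z_{i,i}\dots z_{i,r}\qquad\text{for }1\leq i\leq r.
\]
The $z_{i,j}$ are $\frac12r(r+1)$ new virtual vertices, added from left to right, and $z_{i,j}$ is joined to $y_i$ and to the $r-1$ terms preceding it. It remains to check that the term $y_j$ of $R_{i+1}$, where $j\leq i$, is also adjacent to the $r-1$ terms preceding it. Each of these is either another vertex of $\mf{y}$ or one of $z_{i,i},\dots,z_{i,r}$, and the latter are adjacent to all of $y_1,\dots,y_i$.

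Next, slide a window of $r$ terms along this sequence, which takes $r(r+1)$ steps. Each step passes from an ordered $r$-clique $aS$ to an ordered $r$-clique $Sb$, where $|S|=r-1\geq1$ and possibly $a=b$. Let $s$ be the last term of $S$. Add a virtual vertex $a'$ joined to all of $aS$ and a virtual vertex $b'$ joined to all of $Sb$. We claim that
\begin{equation}\label{step}
(a\,S\,a'\,a\,S)\,(s\,b\,b'\,S\,b)
\end{equation}
is a lazy walk from $aS$ to $Sb$, whose only lazy pair is where the two brackets meet.

Each bracket runs cyclically around an $(r+1)$-clique, so \ref{W1} holds within each bracket. The first term $s$ of the second bracket is preceded by the $r$ terms $aS$, and is adjacent to all of them but the last, with which it forms the lazy pair. Any other two terms at distance at most $r$ in different brackets both belong to the clique $S\cup\{b,b'\}$. They are distinct vertices, since the last two copies of $S$ in \eqref{step} are $r+2$ positions apart. This proves the claim.

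Finally, glue the walks \eqref{step} together, identifying the last $r$ terms of each with the first $r$ terms of the next. Any $r+1$ consecutive terms lie in one of these walks, so \ref{W1} holds. Each step adds two virtual vertices and $2r+4$ terms, which gives the stated counts. Successive lazy pairs start $2r+4$ positions apart, so \ref{W2} holds too.
\end{proof}

\subsection{Proof of Lemma \ref{embed}}

\begin{proof}
Put $c=\frac12\beta^{k2^k}$ and $\alpha=\frac c2$. Consider any graph $F$ with $G$ as an induced subgraph, and call its vertices outside $G$ virtual. Map the virtual vertices to $V(G)$ independently and uniformly at random, and map each vertex of $G$ to itself. Call this map \emph{valid} if it sends all virtual vertices into $A$ and all edges of $F$ to edges of $G$. Let $p(F)$ be the probability that it is valid. Exposing the virtual vertices of $H$ in the order in which they were added, we get $p(H)\geq\beta^k$, because $A$ is $\beta$-rich.

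Suppose that $F^+$ arises from $F$ by adding a \emph{clone} of a virtual vertex $h$, that is, a new vertex with the same neighbourhood as $h$. Let $q$ be the conditional probability that the map on $F$ is valid, given the images of all vertices other than $h$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
p(F^+)=\mathbb{E}[q^2]\geq\mathbb{E}[q]^2=p(F)^2.
\end{equation}

Starting from $H$, add a clone $f_i$ of $h_i$ for $i=1,\dots,\ell$ in turn, except that a lazy pair $\{i,i+1\}$ receives a single \emph{lazy clone} $f_i=f_{i+1}$. Then delete the virtual vertices of $H$ and all edges between lazy clones, and call the result $F$. These deletions cannot decrease $p$, so \eqref{CS} gives $p(F)\geq2c$. Each $f_i$ is adjacent to all of $N_H(h_i)\cap V(G)$, and by \ref{W1} and \ref{W2},
\begin{equation}\label{edges}
f_if_j\in E(F)\quad\text{whenever $0<j-i\leq r$ and $\{i,j\}$ is not a lazy pair.}
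\end{equation}

The probability that two clones have the same image is at most $k^2/n\leq c$. Hence we can fix distinct images $v_i$ for the non-lazy clones $f_i$ so that the map is valid with conditional probability at least $c$. The lazy clones are pairwise non-adjacent, so all their neighbours now have images. For a lazy clone $f_i$, let $C_i$ be the set of vertices of $A$ adjacent to the images of all neighbours of $f_i$. A valid map must send $f_i$ into $C_i$, and therefore $|C_i|\geq cn>\alpha n+k$.

Thus, for each lazy pair $\{i,i+1\}$ in turn, the vertices of $C_i$ not yet used contain an edge, which we take as $v_iv_{i+1}$. By \eqref{edges}, $v_1\dots v_\ell$ is an $r$-path in $G[A]$, and each $v_i$ is adjacent to all of $N_H(h_i)\cap V(G)$.
\end{proof}

\end{document}
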